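\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Negative Latent Heat of the Two-timescale Two-temperature Spin-lattice Gas in Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Negative latent heat has been found in mean-field models whose slow and fast variables are coupled to different heat baths. We prove that it occurs with short-range interactions in every dimension $d\ge2$. The tool is a contour estimate that holds for any real ratio $n>0$ of the two temperatures and uses neither replicas nor symmetry. The nearest-neighbor spin-lattice gas has a first-order transition at low temperatures. If the spins are slow and $n$ is below an explicit threshold, heating the particle bath condenses the gas and lowers its energy. The sign is normal if $n>1$ or if the particles are slow. For interactions of large but finite range, every nondegenerate two-phase transition of the mean-field model persists, and negative latent heat occurs for both orders of the time scales.
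\end{abstract}

\maketitle

\section{Introduction}

Away from equilibrium, a phase transition can break rules that hold for every Gibbs state. A tractable setting is the two-temperature system, in which slow and fast variables are in contact with separate heat baths \cite{PCS,DFM,AN}. When the time scales are well separated, the steady state is known explicitly and has a free energy.

Allahverdyan and Petrosyan (AP) \cite{AP} discovered that the energy of such a system can jump downwards when one bath is heated. Their example is an infinite-range lattice gas with slow spins and fast particles. Nakajima and Hukushima (NH) \cite{NH} related the sign of the latent heat to the slope of the phase boundary. By solving replica mean-field equations they found the anomaly for both orders of the time scales. Their criterion applies in any dimension, but it presupposes a first-order line of suitable slope. They left open whether their findings survive in finite-dimensional short-range models. We know of no later work that settles this.

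In equilibrium, first-order transitions without symmetry are proved by Pirogov--Sinai theory \cite{PS,Z}. Mean-field transitions have been carried over to particular models of large finite range by that theory \cite{LMP,GM} or by reflection positivity \cite{BCC,HJLP}. These methods start from a Gibbs weight. The two-temperature weight contains a power of the partition function of the fast variables. For a non-integer ratio $n$ of the temperatures, this factor is not given by a replicated Hamiltonian. The nearest-neighbor anomaly found below lies at $n<1$.

We answer the question of NH for first-order transitions and their latent heat. We first prove a contour estimate directly from the two-temperature variational principle. Its induction on contour size follows Zahradn\'\i k \cite{Z}. The cluster expansion is replaced by covering the lattice with regions from independent samples, as in the dead-leaves model \cite{Mat}, and applying Shearer's entropy inequality \cite{CGFS}. Shearer's inequality has been applied to free-energy functionals before, for instance in Ref.~\cite{HP}. We then apply the estimate to two short-range versions of the NH model.

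Section~\ref{sec:form} contains the formalism and the contour estimate. The models are defined in Sec.~\ref{sec:model}. Their transitions and latent heats are derived in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} is a summary.

\section{Two-temperature formalism without replicas}
\label{sec:form}

\subsection{Variational principle and latent heat}

Each site $i$ of a $d$-dimensional torus of side $N$ carries a finite-valued pair $\omega_i=(s_i,f_i)$ of slow and fast variables. With $n=T_f/T_s$, the steady state in the adiabatic limit is \cite{AN,AP,NH}
\begin{equation}
P(s,f)=\frac{e^{-H/T_f}Z(s)^{n-1}}{\mathcal Z},\qquad Z(s)=\mathrm{Tr}_f\,e^{-H/T_f},\qquad \mathcal Z=\mathrm{Tr}_s\,Z(s)^n .
\label{eq:P}
\end{equation}
The free energy is $\cF=-T_s\ln\mathcal Z$. Write $\Ent$ for Shannon entropy and $D$ for relative entropy. For any law $P'$ put $\Phi(P')=\E H-T_s\Ent(s)-T_f\Ent(f|s)$, all terms being computed in $P'$. Substitution gives the known variational principle \cite{AP,CCM}
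\begin{equation}
\Phi(P')-\cF=T_s\,D\big(P'(s)\|P(s)\big)+T_f\,\E D\big(P'(f|s)\|P(f|s)\big)\ge0 .
\label{eq:var}
\end{equation}

For finite-range $H$, cutting the torus into independent blocks changes $\cF$ by a surface term, so $\varphi=\lim\cF/N^d$ exists. It is concave in $T_s$, $T_f$ and the parameter $\alpha$ conjugate to the particle density $\rho$.

By a \emph{phase} we mean a limit point $(U,\cS_s,\cS_f,\rho)$ of the energy, the two entropies and the density per site, along laws with $\Phi=\cF+o(N^d)$. Limits of phases under a change of parameters are phases. By Eq.~(\ref{eq:var}), $(-\cS_s,-\cS_f,\rho)$ is a supergradient of $\varphi$. This gives the following \emph{monotonicity}: if one temperature is raised, every new phase has at least as much of the corresponding entropy as every old phase. The same holds for $\rho$ when $\alpha$ is lowered.

The latent heat is the jump of $U$ when one bath is heated through a transition. Since $\varphi$ is continuous,
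\begin{equation}
\Delta U=T_s\Delta\cS_s+T_f\Delta\cS_f .
\label{eq:lat}
\end{equation}
This identity underlies the criterion of NH.

\subsection{A contour estimate}

Let $H=\sum_Xh(X)$. Here $X$ runs over the $N^d$ translates of a cube of $R^d$ sites, called \emph{windows}, and $h(X)$ depends on the configuration in $X$. Tile the torus with \emph{boxes} of side $R$. The nonempty intersections $Y$ of a window with the boxes are its \emph{pieces}.

The competing states have labels $q=1,\dots,Q$. For each label we are given a site energy $v_q(\omega_i)$ and a function $D_q(Y)\ge0$ measuring how far the configuration on $Y$ is from that state. A further function $b(Y)$ of the configuration bounds the entropy. All these functions commute with translations. Put
\[
D_q(X)=\sum_{Y\subset X}D_q(Y),\qquad e(X)=\min_qD_q(X),\qquad r_q(X)=h(X)-R^{-d}\sum_{i\in X}v_q(\omega_i).
\]
We assume the following, with a real number $\varphi_0$, positive constants $C,\kappa,\delta$, and a small parameter $\theta$.
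\begin{enumerate}
\item[(C1)] $T_s+T_f\le\theta R^d$, and $T_s\Ent(s_Y)+T_f\Ent(f_Y|s_Y)\le R^d[\E b(Y)+\theta]$ for every law on a piece.
\item[(C2)] $|r_q(X)|\le CD_q(X)+\theta$ and $D_q(X)\le C$.
\item[(C3)] $h(X)-\sum_{Y\subset X}b(Y)\ge\varphi_0+\kappa e(X)-\theta$, and $R^{-d}\sum_{i\in Y}v_q(\omega_i)-b(Y)\ge\varphi_0|Y|R^{-d}-\theta$.
\item[(C4)] $\cF\le N^d(\varphi_0+\theta)$.
\item[(C5)] Suppose $\sum e(X')<\delta R^d$, the sum running over the translates of $X$ by at most $R$ in each coordinate. Then one label is the unique minimizer of $D_q$ for $X$ and for all its unit translates.
\end{enumerate}

Group the boxes into $M$ cubic \emph{cells} of side $L=\lambda R$, with an integer $\lambda$ chosen below and $N$ a multiple of $L$. Cells are adjacent if they touch, corners included. A window belongs to the cell containing its lowest corner. It is \emph{near} that cell and the adjacent ones.

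A cell is \emph{rough} if $\sum e(X)\ge5^{-d}\delta R^d$ over its windows. It is \emph{bad} if it is within distance 2 of a rough cell, and \emph{good} otherwise. By (C5), the windows near a good cell $c$ share a minimizing label $q$, which we attach to $c$, and
\begin{equation}
\sum_{X\text{ near }c}D_q(X)\le\delta R^d .
\label{eq:good}
\end{equation}
Adjacent good cells have the same label.

A \emph{contour} is a connected component of the bad cells. Its diameter is the side, in cells, of the smallest enclosing cube. Let $\Gamma_j$ be the union of the contours of diameter at least $j$, where $1\le j\le\ell_N=\lceil\ln^2N\rceil$.

The \emph{hull} of a finite set in $\mathbb Z^d$ is the set together with the points that it separates from infinity for nearest-neighbor paths. We use Kesten's lemma \cite{Kes}: if $d\ge2$ and the set is connected with corners included, then the points that touch its hull from outside also touch the set, and they are nearest-neighbor connected.

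Consequently the outer boundary of a contour of diameter less than $j$ consists of good cells with one label. The hulls of such contours are nested or non-adjacent, and they avoid $\Gamma_j$. Assign to each cell in such a hull the label of the outer boundary of the outermost one. Then each component of the complement of $\Gamma_j$ carries a single label, which is the original label of its cells adjacent to $\Gamma_j$. We call these components \emph{domains of level $j$}. If $\Gamma_{\ell_N}$ is empty, the torus is a single domain, and its label is the \emph{label of the configuration}.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $d\ge2$. There are $\lambda$ and $c,\theta_0>0$, depending only on $d,Q,C,\kappa,\delta$, such that the following holds if $\theta\le\theta_0$. In the steady state, the configuration has a label with probability tending to one as $N\to\infty$. Suppose that along a subsequence the probability of the label $q$ stays away from zero, and let $P_q$ be the steady state conditioned on that label. Then $\Phi(P_q)=\cF+O(1)$, and}
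\begin{gather}
\limsup N^{-d}\sum_X\E_{P_q}D_q(X)\le\theta/c,\label{eq:T1a}\\
\limsup P_q(\text{a given cell lies in the hull of a contour of diameter}\ge j)\le e^{-cj/\theta}.\label{eq:T1b}
\end{gather}

\noindent\emph{Proof.} We use Shearer's inequality in this form \cite{CGFS,HP}: if a random subset $V$ of an index set $A$ is independent of $\omega$ and contains each index with probability at least $x$, then $\Ent(\omega_V|V)\ge x\Ent(\omega_A)$. It also holds conditionally.

Each site lies in $R^d$ windows. Applying Shearer's inequality to their pieces, and then (C1) and (C3), gives for every law
\begin{equation}
\Phi\ge N^d[\varphi_0-O(\theta)]+\kappa\sum_X\E e(X).
\label{eq:low}
\end{equation}

Now let $\omega$ have any law invariant under cell translations. A \emph{region} $\cA$ of level $\ell$ and label $q$ is a union of domains of that level and label, chosen as a translation-covariant function of $\omega$. It comes with a function $G(\omega)$ that determines $\cA$. The set $\partial\cA$ of its cells adjacent to the complement consists of good cells of label $q$.

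For $t\in R\{0,\dots,\lambda-1\}^d$, let $A$ be the set of sites of $\cA$ shifted by $t$. Define
\begin{align}
\Omega(A|G)&=T_s\Ent(s_A|G)+T_f\Ent(f_A|s,G),\nonumber\\
\Psi(\cA)&=\overline{\E\Big[\sum_{i\in A}\big(v_q(\omega_i)-\cF/N^d\big)+\sum_{X\subset A}r_q(X)\Big]-\Omega(A|G)},
\end{align}
where the bar averages over $t$. The fast entropy is conditioned on the entire slow configuration. For the whole torus and trivial $G$, we have $\Psi=\Phi-\cF$.

The average over $t$ is De Giorgi's device of choosing a cheap cut. A given window crosses a face of the shifted cells for at most a fraction $d/\lambda$ of the shifts. Also, a window that meets $c+t$ is near $c$.

Set $c_1=25^{-d}\kappa\delta/2$, $\xi=3^{-d}c_1/4$ and $a=c_1/(8\theta)$. We claim that every region satisfies
\begin{equation}
\Psi(\cA)\ge-\xi R^d\,\E|\partial\cA| ,
\label{eq:claim}
\end{equation}
where $|\cdot|$ counts cells.

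\emph{Step 1: cutting along contours.} Let $j<\ell$ and $\Gamma=\Gamma_j\cap\cA$, and let $B$ be the set of sites of $\Gamma$ shifted by $t$. The rest of $\cA$ splits into regions $\cA_{q'}$ of level $j$. They are determined by $G'=(G,\Gamma,\text{labels of the cells adjacent to }\Gamma)$. The chain rule and subadditivity give
\[
\Omega(A|G)\le\theta R^d\Ent(G'|G)+\sum_{q'}\Omega(A_{q'}|G')+\Omega(B|G').
\]
By Shearer's inequality and (C1), the last term is at most $\E\sum_X\sum_{Y\subset X\cap B}[b(Y)+\theta]$.

To compare the energies, allot a share $R^{-d}$ of each site energy to every window containing the site. A window that misses $B$ contributes equally to $\Psi(\cA)$ and to $\sum_{q'}\Psi(\cA_{q'})$. A window that meets $B$ lies in $A$ and meets at most one $A_{q'}$. After the terms $b(Y)$ are subtracted, its contribution to the difference is bounded below, by (C2) and (C3), by
\[
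\begin{cases}\varphi_0+\kappa e(X)-O(\theta)&\text{if }X\subset B,\\
\varphi_0|X\cap B|R^{-d}-CD_{q'}(X)-O(\theta)&\text{if $X$ also meets }A_{q'}.\end{cases}
\]
The terms in $\varphi_0$ cancel those in $\cF/N^d$, up to $O(\theta)$ per site of $B$, by (C4).

Every window of a rough cell of $\Gamma$ lies in $B$, and at least $5^{-d}|\Gamma|$ cells of $\Gamma$ are rough. Hence $\kappa\sum_{X\subset B}e(X)\ge2c_1R^d|\Gamma|$. Windows of the second kind cross a shifted face and are near a good cell adjacent to $\Gamma$. By Eq.~(\ref{eq:good}), the sum of their $D_{q'}$ averages to at most $(d/\lambda)3^d\delta R^d|\Gamma|$. Taking $\lambda$ large and then $\theta$ small, we obtain
\begin{equation}
\Psi(\cA)\ge\sum_{q'}\Psi(\cA_{q'})+c_1R^d\,\E|\Gamma|-\theta R^d\Ent(G'|G).
\label{eq:cut}
\end{equation}

Choose $C_1=C_1(d,Q)$ such that $\sum e^{-C_1|\gamma|}\le1$, the sum running over connected sets $\gamma$ containing a given cell, with labels on their adjacent cells. Give each contour the weight $e^{-aj-C_1|\gamma|}$, and a collection the product of the weights. The collections in $\cA$ have total weight at most $\exp(e^{-aj}|\cA|)$, and $\Gamma$ has at most $|\Gamma|/j$ contours. Positivity of relative entropy therefore gives
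\begin{equation}
\Ent(G'|G)\le(C_1+a)\E|\Gamma|+e^{-aj}\E|\cA|.
\label{eq:code}
\end{equation}

Suppose that $\E|\Gamma|\ge e^{-aj}\E|\cA|$ and that Eq.~(\ref{eq:claim}) holds at level $j$. We have $\theta(C_1+a+1)\le c_1/4$ for small $\theta$, and $\sum_{q'}|\partial\cA_{q'}|\le|\partial\cA|+3^d|\Gamma|$. Equations~(\ref{eq:cut}) and (\ref{eq:code}) then yield
\begin{equation}
\Psi(\cA)\ge-\xi R^d\,\E|\partial\cA|+\tfrac12c_1R^d\,\E|\Gamma|.
\label{eq:gain}
\end{equation}

\emph{Step 2: covering the torus.} Suppose instead that $\E|\Gamma_j\cap\cA|<e^{-aj}\E|\cA|$ for all $j<\ell$, which includes the case $\ell=1$. We may assume that $\nu=\E|\cA|/M$ is positive. By invariance, $\nu$ is the probability that any given site lies in $A$.

Take independent samples $\omega^1,\omega^2,\dots$, with sets $A^1,A^2,\dots$. Define $\omega^*_i=\omega^k_i$, where $k$ is the first index with $i\in A^k$. Each site of $A^k$ is used with probability $(1-\nu)^{k-1}$, independently of $\omega^k$. Condition the slow entropy of $\omega^*$ on all $G^k$, and its fast entropy on all $(s^k,G^k)$. This can only lower the entropies, and it leaves the samples independent. Shearer's inequality gives
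\begin{equation}
T_s\Ent(s^*)+T_f\Ent(f^*|s^*)\ge\sum_{k\ge1}(1-\nu)^{k-1}\Omega(A|G)=\Omega(A|G)/\nu .
\label{eq:leaves}
\end{equation}
The mean of $\sum_iv_q(\omega_i^*)$ is exactly $\E\sum_{i\in A}v_q(\omega_i)/\nu$.

It remains to bound $r^*_q(X)$, the value of $r_q$ in $\omega^*$. Let $\nu_X$ be the probability that $X$ meets $A$. Let $z_X$ be the probability that $X$ \emph{straddles} $A$, that is, meets both $A$ and its complement. Then $0\le\nu_X-\nu\le z_X$.

Consider the first sample whose set meets $X$. The event that this set contains $X$ contributes $\E[r_q(X);X\subset A]/\nu_X$ to $\E r_q^*(X)$. Replacing $\nu_X$ by $\nu$ costs at most $(z_X/\nu^2)\E[|r_q(X)|;X\subset A]$. The complementary event has probability at most $z_X/\nu$. On it we use (C2), noting that a piece $Y$ left to a later sample has the law of $\omega_Y$ given $Y\subset A$. Altogether,
\[
\nu\,\E r^*_q(X)\le\E[r_q(X);X\subset A]+C\,\E[D_q(X);X\text{ straddles }A]+2z_X\Big(\theta+\frac C\nu\E[D_q(X);X\text{ meets }A]\Big).
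\]

Sum over $X$ and average over $t$. By Eq.~(\ref{eq:good}), the second term gives at most $C(d/\lambda)\delta R^d\E|\partial\cA|$. In the third term, $z_X\le2^d\E|\partial\cA|/M$, and $z_X=0$ unless $X$ crosses a shifted face.

Cells of $\cA$ outside the hulls of its contours are good with label $q$. By the assumption of this step, the hulls contain on average at most $\zeta\E|\cA|$ cells, where $\zeta=\sum_{j\ge1}j^de^{-aj}$. Hence
\[
\nu^{-1}\sum_X\E[D_q(X);X\text{ is near a cell of }\cA]\le M(\delta R^d+3^dCL^d\zeta).
\]
The two error terms thus add up to $R^d\,\E|\partial\cA|\cdot O\big(\lambda^{-1}+\lambda^d(\theta+\zeta)\big)$. This is at most $\xi R^d\E|\partial\cA|$ if $\lambda$ is large and then $\theta$ is small. The law of $\omega^*$ has $\Phi\ge\cF$. Multiplying this inequality by $\nu$ and using Eq.~(\ref{eq:leaves}) gives Eq.~(\ref{eq:claim}).

Every region falls under Step 1 or Step 2, so Eq.~(\ref{eq:claim}) follows by induction on the level.

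\emph{Step 3: conclusion.} Apply Step 1 to the whole torus, for any $j\le\ell_N$. The only change is an extra $\ln Q$ in Eq.~(\ref{eq:code}), which records the label when $\Gamma_j$ is empty. We find, for every invariant law,
\begin{equation}
\E|\Gamma_j|\le Me^{-aj}+O(1+\Phi-\cF).
\label{eq:peierls}
\end{equation}
In the steady state, $\Gamma_{\ell_N}$ is therefore nonempty with probability at most $\E|\Gamma_{\ell_N}|/\ell_N\to0$.

Conditioning on the label, or on its absence, lowers each entropy by at most $\ln(Q+1)$ on average. Since every conditional law has $\Phi\ge\cF$, this gives $\Phi(P_q)=\cF+O(1)$. Now apply Eq.~(\ref{eq:peierls}) to $P_q$. The probability in Eq.~(\ref{eq:T1b}) is at most $\sum_{j\le k<\ell_N}k^d[e^{-ak}+O(1/M)]$, which proves that bound. Finally, $D_q(X)=e(X)$ for windows of cells outside the hulls. So Eq.~(\ref{eq:T1a}) follows from Eqs.~(\ref{eq:low}) and (\ref{eq:T1b}) and (C4). \hfill$\square$

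\section{Short-range spin-lattice gas models}
\label{sec:model}

Each site carries a spin $S_i=\pm1$ and an occupation number $p_i=0,1$, coupled to baths at $T_S$ and $T_p$. As in NH, \emph{case 1} has slow spins, so that $n=T_p/T_S$. \emph{Case 2} has slow particles, so that $n=T_S/T_p$. Throughout, $d\ge2$, $J>0$ and $\epsilon\ge0$. The interaction of AP corresponds to $\epsilon=0$.

\subsection{Nearest-neighbor model}

With $K=d(J+\epsilon)$, the Hamiltonian is
\begin{equation}
H=-\sum_{\langle ij\rangle}(JS_iS_j+\epsilon)p_ip_j+\alpha\sum_ip_i=\sum_{\langle ij\rangle}\chi_{ij}+(\alpha-K)\sum_ip_i .
\label{eq:nn}
\end{equation}
The bond energy $\chi_{ij}$ is $(J+\epsilon)/2$ if exactly one end is occupied. It is $2J$ if both ends are occupied with opposite spins, and zero otherwise.

Put $\tau=\max(T_S,T_p)$ and assume $|\alpha-K|\le3\tau$. Take $R=2$, and share each term of $H$ equally among the windows containing it. There are three labels: state $0$ means $p_i=0$, and state $\pm$ means $p_i=1$, $S_i=\pm1$. Let $2^dD_q(Y)$ count the sites of $Y$ not in state $q$, and set $v_q=b=\varphi_0=0$.

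The bond energy of a window vanishes if $e(X)=0$ and is bounded away from zero otherwise. This gives (C1)--(C3) with $\theta=3\tau$. The empty configuration gives (C4). Condition (C5) holds with $\delta=4^{-d}$, because overlapping windows with $e=0$ are in the same state.

All sites of a good cell are in the state given by its label. Equation~(\ref{eq:T1b}) therefore has the following consequence when $n$ stays in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(T)] There is $\ell_0$, independent of $\tau$, with this property. Under $P_q$ and as $N\to\infty$, the cluster of sites not in state $q$ that contains a given site, corners included, stays within distance $\ell_0$ of that site, except with probability $e^{-2K/T_p}$.
\end{enumerate}

\subsection{Finite-range model}

Let $m_X$ and $\rho_X$ be the averages of $S_ip_i$ and $p_i$ over a window of side $R$, and take
\begin{equation}
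H=\sum_X\Big[\alpha\rho_X-\tfrac12\big(Jm_X^2+\epsilon\rho_X^2\big)\Big].
\label{eq:kac}
\end{equation}
This is the NH Hamiltonian with the infinite-range coupling replaced by a normalized, translation-invariant pair coupling of range $R$, diagonal terms included.

Put $\psi=(\sqrt J\,Sp,\sqrt\epsilon\,p)$ and $u=(\sqrt J\,m,\sqrt\epsilon\,\rho)$. In both cases the mean-field free energy of NH is
\begin{equation}
\cG(u)=\tfrac12|u|^2-T_s\ln\sum_s\Big(\sum_fe^{-(\alpha p-u\cdot\psi)/T_f}\Big)^n .
\end{equation}
Fix parameters at which the global minimizers $u_q$ of $\cG$ have positive definite Hessians, and let $\varphi_0=\min\cG$. Let $\pi_u$ be the one-site steady state for the energy $\alpha p-u\cdot\psi$, and put $\pi_q=\pi_{u_q}$. Stationarity of $\cG$ gives $\pi_q(\psi)=u_q$.

For a one-site law $\pi$, write $\Omega(\pi)=T_s\Ent(s)+T_f\Ent(f|s)$. Let $\hat\pi_Y$ be the empirical law on $Y$, and let $\|\cdot\|$ be the Euclidean norm. We choose
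\[
v_q=\alpha p-u_q\cdot\psi+\tfrac12|u_q|^2,\qquad b(Y)=\frac{|Y|}{R^d}\Omega(\hat\pi_Y),\qquad D_q(Y)=\frac{|Y|}{R^d}\|\hat\pi_Y-\pi_q\|^2 .
\]
Then $D_q(X)=\|\hat\pi_X-\pi_q\|^2+V_X$, where $V_X=\sum_Y|Y|R^{-d}\|\hat\pi_Y-\hat\pi_X\|^2$. We check the conditions with $\theta=O(R^{-d}\ln R)$.

For (C1), condition on $\hat\pi_Y$, which has entropy $O(\ln R)$, and use subadditivity and concavity of the two entropies. Condition (C2) holds because $r_q(X)=-|\hat\pi_X(\psi)-u_q|^2/2$. The product law $\pi_q$ gives (C4).

The second part of (C3) is Eq.~(\ref{eq:var}) for one site. For the first part, put $T_0=\min(T_s,T_f)$ and $u=\hat\pi_X(\psi)$. Equation~(\ref{eq:var}) and Pinsker's inequality give
\[
h(X)-\Omega(\hat\pi_X)\ge\cG(u)+\tfrac12T_0\|\hat\pi_X-\pi_u\|^2\ge\varphi_0+\kappa'\min_q\|\hat\pi_X-\pi_q\|^2 .
\]
The last step, with some $\kappa'>0$, uses the nondegeneracy of the minima and the smoothness of $u\mapsto\pi_u$. The difference $\Omega(\hat\pi_X)-\sum_Yb(Y)$ is the average over pieces of the two weighted relative entropies of $\hat\pi_Y$ with respect to $\hat\pi_X$. It is therefore at least $T_0V_X/2$, and (C3) follows.

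For (C5), note that the minimizing label is that of the $\pi_q$ closest to $\hat\pi_X$, and that a unit shift moves $\hat\pi_X$ by at most $2/R$. If the conclusion of (C5) fails for large $R$, then $\hat\pi_X$ is a fixed distance from every $\pi_q$. The same is then true, with half that distance, for a fixed fraction of the nearby windows. This gives $\delta$.

If the temperatures are now moved by at most $\eta'$, the same functions satisfy the conditions with $\theta=O(\eta'+R^{-d}\ln R)$.

\section{Results and discussions}
\label{sec:res}

\subsection{Negative latent heat with nearest-neighbor interactions}

Define
\begin{equation}
n_*=\min\Big\{1,\ \max\Big\{\frac1d,\ \frac{2(\epsilon-J)}{\epsilon+J}\Big\}\Big\}.
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Consider the model (\ref{eq:nn}). Let $n$ range over a compact interval $I\subset(0,\infty)$ and let $\tau$ be sufficiently small. The error terms below refer to $\tau\to0$, after $N\to\infty$.}
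\begin{enumerate}
\item[(a)] \emph{In both cases there is a first-order transition at $\alpha_c(T_S,T_p)=K-T_S\ln2+o(\tau)$. It separates a dense ferromagnet ($\alpha<\alpha_c$) from a dilute gas ($\alpha>\alpha_c$).}
\item[(b)] \emph{In case 1 with $I\subset(0,n_*)$, $\alpha_c$ is strictly increasing in $T_p$. Heating the particle bath at fixed $\alpha$ and $T_S$ turns the gas into the ferromagnet, and the latent heat is negative: $\Delta U=-T_S\ln2+o(\tau)$.}
\item[(c)] \emph{In case 1 with $I\subset(1,\infty)$, and in case 2 for every $I$, $\alpha_c$ is strictly decreasing in $T_p$, and $\Delta U=+T_S\ln2+o(\tau)$.}
\end{enumerate}

For the AP interaction the anomaly thus occurs for all $n<1/d$. For $\epsilon\ge3J$ the threshold is sharp: the sign is negative for $n<1$ and positive for $n>1$.

\medskip\noindent\emph{Proof of (a).} By Theorem 1, each label of non-vanishing probability yields a phase in which all but a fraction $O(\tau)$ of the sites are in that state. Every phase satisfies
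\[
(\alpha-K)\rho-2\tau\ln2\le\varphi\le\min(0,\alpha-K).
\]
Hence $\rho<1/2$ at $\alpha=K+3\tau$, and $\rho>1/2$ at $\alpha=K-3\tau$. By monotonicity there is $\alpha_c$ between these values such that label $0$ has limiting probability one for $\alpha>\alpha_c$. For $\alpha<\alpha_c$, the labels $\pm$ each have limiting probability $1/2$.

In the dense phase both entropies are $o(1)$. Since $\chi_{ij}\ge0$ and $\varphi\le\alpha-K$, both $U$ and $\varphi$ equal $\alpha-K+o(\tau)$. In the dilute phase $\cS_p=o(1)$ and $\cS_S\le\ln2$, while the empty lattice with free spins gives $\varphi\le-T_S\ln2$. Hence $U=o(\tau)$ and $\varphi=-T_S\ln2+o(\tau)$. Equating the free energies gives $\alpha_c$. At the transition, the energy of the gas exceeds that of the ferromagnet by $T_S\ln2+o(\tau)$.

\medskip\noindent\emph{Reduction of (b) and (c).} Suppose there are numbers $\sigma_1<\sigma_2$ such that, near a transition point $(T_p,\alpha_0)$, the steady state has $\cS_p\le\sigma_1$ on the dilute side and $\cS_p\ge\sigma_2$ on the dense side.

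Letting $\alpha\uparrow\alpha_0$ gives a phase at $(T_p,\alpha_0)$ with $\cS_p\ge\sigma_2$. By monotonicity, all phases at $(T_p',\alpha_0)$ with $T_p'$ slightly above $T_p$ have $\cS_p\ge\sigma_2$. If $\alpha_c(T_S,T_p')\le\alpha_0$, letting $\alpha\downarrow\alpha_0$ would give a phase there with $\cS_p\le\sigma_1$. So $\alpha_c(T_S,T_p')>\alpha_0$.

The argument for $T_p'<T_p$, and for the opposite order of the entropies, is the same. It therefore suffices to compare the particle entropies of the two phases.

We write $\beta=1/T_p$ and $\sigma(x)=-x\ln x-(1-x)\ln(1-x)$. Constants $C$ are independent of $\tau$. We use $\cS_p\le\sigma(\rho)$, and the fact that $\cS_p$ is at least the entropy of one $p_i$ given all other occupation numbers (and, in case 1, the spins).

\medskip\noindent\emph{Proof of (b).} In the gas, empty the occupied cluster of the origin at fixed spins. A cluster has at least $2d$ boundary bonds, so for clusters within distance $\ell_0$ the energy drops by at least $K-O(\tau)$. Given the spins, the particles have a Gibbs law at $T_p$. With (T) we obtain $\rho\le Ce^{-\beta K}$, and so
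\begin{equation}
\cS_p^{\rm gas}\le C\beta e^{-\beta K}.
\label{eq:gas}
\end{equation}

In the ferromagnet, let $\mathcal P$ be the event that all spins within distance $\ell_0+2$ of the origin are $+1$. Filling a cluster of vacancies gives, in the same way, $P(p_i=0,\mathcal P)\le Ce^{-\beta K}$ for the origin and its neighbors.

Let $y(S)$ be the factor by which $Z(S)$ changes when $S_0$ is reversed. If $S_0$ and the neighboring spins are $+1$, then
\begin{equation}
y(S)=\Big\langle e^{-2\beta Jp_0\sum_{j\sim0}p_j}\Big\rangle_S\le e^{-4d\beta J}+\sum_{i=0\text{ or }i\sim0}\langle1-p_i\rangle_S .
\label{eq:y}
\end{equation}
Hence $\E[y;\mathcal P]\le Ce^{-\beta E_1}$, where $E_1=\min(4dJ,K)$.

Let $\mathcal Q\subset\mathcal P$ be the event that the same cube is also fully occupied. For small $\tau$ we have $P(\mathcal Q)\ge1/4$. Map $\mathcal Q$ to an event $\mathcal Q'$ by reversing $S_0$ and, if $K<4dJ$, also removing the particle at the origin. The energy rises by $E_1+O(\tau)$. Since $n<1$, Eq.~(\ref{eq:P}) and Jensen's inequality give
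\begin{equation}
P(\mathcal Q')\ge C^{-1}e^{-\beta E_1}\E[y^{n-1};\mathcal Q]\ge C^{-1}e^{-\beta E_1}P(\mathcal Q)\,\E[y|\mathcal Q]^{n-1}\ge C^{-1}e^{-n\beta E_1}.
\end{equation}

On $\mathcal Q'$, changing $p_0$ changes the energy by $E_2=|4dJ-K|$ in absolute value, up to $O(\tau)$. If $K<4dJ$, we may instead remove a particle next to the vacancy, at the cost $E_2=K-K/d$. With either choice,
\begin{equation}
\cS_p^{\rm ferro}\ge C^{-1}e^{-\beta(nE_1+E_2)}.
\label{eq:ferro}
\end{equation}
For $K\ge4dJ$, the condition $nE_1+E_2<K$ reads $n<1$. For $K<4dJ$, the two choices give $n<2(\epsilon-J)/(\epsilon+J)$ and $n<1/d$. So for $n<n_*$ the bound (\ref{eq:ferro}) is exponentially larger than the bound (\ref{eq:gas}). This proves (b).

\medskip\noindent\emph{Proof of (c).} In both cases, if the neighbors of a site are vacant, the conditional odds for occupying it are $e^{-\beta\alpha}$. Hence $\cS_p^{\rm gas}\ge[1-o(1)]\sigma(e^{-\beta\alpha})$. It suffices to show that in the ferromagnet $1-\rho\le[\vartheta+o(1)]e^{-\beta\alpha}$, with $\vartheta$ bounded away from $1$ from below.

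We use two facts. A single vacancy costs $2K-\alpha=\alpha+2T_S\ln2+o(\tau)$. A finite set of two or more vacancies has at least $4d-2$ boundary bonds, so its bond energy is at least $K+J+\epsilon$.

In case 1, consider configurations with label $+$ and $p_0=0$. These account for half of $1-\rho$. Let $W$ be the nearest-neighbor cluster of the origin among the sites not in state $+$. By (T) we may assume that it stays within distance $\ell_0$.

Put all of $W$ in state $+$. This does not decrease $Z(S)$, because every bond touching $W$ acquires parallel spins. Since $n>1$, the original probability is at most $e^{-\beta\Delta H}$ times the new one, where $\Delta H$ is the drop in energy.

If $W\ne\{0\}$, there is a second vacancy or a bond between opposite occupied spins. Then $\Delta H\ge K+J-O(\tau)$, and these terms total $o(e^{-\beta K})$. If $W=\{0\}$ and $S_0=+1$, the contribution is at most $\frac12e^{-\beta(2K-\alpha)}$, because the image event has probability at most $1/2$ by spin reversal. If $W=\{0\}$ and $S_0=-1$, there is an extra factor $y^{n-1}\le1$. Its mean over the image event is $o(1)$ by Eq.~(\ref{eq:y}). Thus $\vartheta=4^{-1/n}$.

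In case 2, let $W$ be the hull of the cluster of vacancies containing the origin, corners included. Again it is bounded by (T). By Kesten's lemma its outer boundary is occupied and connected.

Griffiths' inequality \cite{Gri} gives $\langle S_iS_j\rangle_p\ge\tanh(J/T_S)$ for every bond with both ends occupied. So, given $p$, the boundary spins are all equal with probability $1-o(1)$. For such spins, fill $W$ and align it with its boundary. This map is at most $2^{|W|}$-to-one. If $p'$ denotes the filled configuration and $\Delta H$ the least drop in energy, then
\[
Z(p)\le[1+o(1)]\,2^{|W|}e^{-\Delta H/T_S}Z(p').
\]
Raise this to the power $n=T_S/T_p$ and sum over $p$. The terms with $W\neq\{0\}$ are again $o(e^{-\beta K})$. We get $1-\rho\le[2^n+o(1)]e^{-\beta(2K-\alpha)}$, so $\vartheta=2^{-n}$. \hfill$\square$

\medskip
The mechanism in (b) is local. The hotter spin bath creates reversed spins in the ferromagnet. At or next to a reversed spin, the colder bath can change an occupation number cheaply. This gives the ferromagnet more particle entropy than the gas, so heating the particles favors the phase of lower energy. The total entropy drops by about $\ln2$ per site, as in the second of the two scenarios described by AP.

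\subsection{Persistence of the mean-field transitions at finite range}

\noindent\textbf{Theorem 3.} \emph{In either case, suppose that at $(T_S,T_p,\alpha)$ the global minimizers of $\cG$ are nondegenerate and form, up to spin reversal, two phases $l$ and $h$. Suppose that $\cS_i^l<\cS_i^h$, where $i$ is $S$ or $p$. For every $\eta>0$ there is $\eta'\in(0,\eta)$ such that, for all sufficiently large finite $R$, the model (\ref{eq:kac}) has a transition at a temperature $T_i^*\in(T_i-\eta',T_i+\eta')$ of bath $i$. Within this interval, all limit points of the steady-state values $(U,\cS_S,\cS_p,\rho)$ are within $\eta$ of those of $l$ below $T_i^*$, and within $\eta$ of those of $h$ above $T_i^*$.}

\medskip\noindent\emph{Proof.} Take $\eta'$ small and $R$ large, so that Theorem 1 applies throughout the interval. By Eq.~(\ref{eq:T1a}), the energy, the density and the averaged one-site law of $P_q$ are within $O(\sqrt\theta)$ of those of $\pi_q$.

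By subadditivity and concavity, each entropy per site is at most its value in $\pi_q$, up to an error that vanishes with $\theta$. By (C4) and $\Phi(P_q)=\cF+O(1)$, the weighted sum of the entropies is at least its value in $\pi_q$, up to such an error. So each entropy is close to its mean-field value.

By monotonicity of $\cS_i$, the temperatures at which a label of type $l$ has non-vanishing probability lie below those at which a label of type $h$ does.

It remains to see that both types occur. Equation~(\ref{eq:low}) at the reference point gives $\varphi(T_i)\ge\varphi_0-o(1)$ as $R\to\infty$. The product law of phase $h$ gives $\varphi(T_i+\eta')\le\varphi_0-\eta'\cS_i^h+o(1)$. By concavity, every phase at $T_i+\eta'$ has $\cS_i\ge\cS_i^h-o(1)$. Likewise every phase at $T_i-\eta'$ has $\cS_i\le\cS_i^l+o(1)$. Since limits of phases are phases, the change of type occurs strictly inside the interval. \hfill$\square$

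\medskip
In particular, a nonzero latent heat keeps its mean-field sign. This applies to the anomalous segments computed numerically by AP and NH, wherever their minima are nondegenerate. To obtain a statement that does not depend on numerical input, we construct anomalous points analytically.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $0<T_p<(J+\epsilon)/4$ and let $T_S$ be sufficiently small. In each of the two cases there is $\alpha$ such that, for all sufficiently large finite $R$, the model (\ref{eq:kac}) has negative latent heat on heating the slow bath.}

\medskip\noindent\emph{Proof.} Put $g=J+\epsilon$. For $m>0$, up to a term independent of $u$ and $T_p$ that is common to all minima,
\begin{equation}
\cG=\tfrac12|u|^2-T_p\ln\big(1+e^{(Jm+\epsilon\rho-\alpha')/T_p}\big)-T_S\,k\,e^{-\Lambda/T_S}\big[1+O(e^{-\Lambda/T_S})\big].
\label{eq:exp}
\end{equation}
In case 1,
\[
\alpha'=\alpha,\qquad k=1,\qquad\Lambda=T_p\ln\frac{1+e^{(\epsilon\rho+Jm-\alpha)/T_p}}{1+e^{(\epsilon\rho-Jm-\alpha)/T_p}} .
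\]
In case 2,
\[
\alpha'=\alpha+T_S\ln2,\qquad k=\big[1+e^{-(Jm+\epsilon\rho-\alpha')/T_p}\big]^{-1},\qquad\Lambda=2Jm .
\]

The first two terms of Eq.~(\ref{eq:exp}) describe the Curie--Weiss lattice gas. At $\alpha'=g/2$ they have two nondegenerate global minima, $m=\rho=\rho_\pm=(1\pm x)/2$, where $x>0$ solves $x=\tanh(gx/4T_p)$.

As $T_S\to0$, $\cG$ converges uniformly to these two terms with $m$ replaced by $|m|$. The convergence includes derivatives near the minima. So the only candidates for global minimizers are two nondegenerate branches and their spin reversals.

At the unperturbed minima,
\[
\Lambda_\pm=-T_p\ln\big[1-\rho_\pm(1-e^{-2J\rho_\pm/T_p})\big]\quad\text{(case 1)},\qquad\Lambda_\pm=2J\rho_\pm\quad\text{(case 2)}.
\]
In both cases $\Lambda_+>\Lambda_->0$, so the correction $\mathcal E=T_Sk_-e^{-\Lambda_-/T_S}$ on the dilute branch dominates. The difference of the branch free energies is
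\[
\varphi_+-\varphi_-=x(\alpha'-g/2)+O\big((\alpha'-g/2)^2\big)+\mathcal E[1+o(1)].
\]
It vanishes at some $\alpha'=g/2+O(\mathcal E)$.

By the implicit function theorem, the terms of second order in the correction, and their first derivatives, are bounded by $e^{-2\Lambda_-/T_S}$ times a fixed power of $1/T_S$. We may therefore differentiate the first-order terms. Let $\Lambda_-'$ be the derivative of $\Lambda_-$ in $T_p$ along the unperturbed dilute branch. At coexistence,
\begin{equation}
\cS_p^+-\cS_p^-=\frac{\mathcal E}{T_S}[\Lambda_-'+o(1)],\qquad
\cS_S^+-\cS_S^-=\begin{cases}-\mathcal E\,T_S^{-2}[\Lambda_-+o(1)]&\text{(case 1)},\\-x\ln2+o(1)&\text{(case 2)}.\end{cases}
\end{equation}

The quantity $x$ has negative derivative in $T_p$, so $\rho_-$ has positive derivative. Moreover,
\[
\frac{\rho_-}{T_p}=\frac2g\int_0^1\frac{1-x}{1-x^2w^2}\,dw .
\]
The integrand decreases in $x$, because $w^2(2x-x^2)<1$. So $\rho_-/T_p$ also increases with $T_p$.

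In case 1 it follows that $(\Lambda_-/T_p)'>0$. By Eq.~(\ref{eq:lat}),
\[
U^+-U^-=(\mathcal E/T_S)[T_p\Lambda_-'-\Lambda_-+o(1)]>0 .
\]
The dilute phase has the larger spin entropy and the lower energy, so heating the spin bath lowers $U$.

In case 2 we have $\Lambda_-'>0$ and $U^+-U^-=-T_S[x\ln2+o(1)]<0$. The dense phase has the larger particle entropy and the lower energy, so heating the particle bath lowers $U$.

Theorem 3, with $\eta<|U^+-U^-|/2$, completes the proof. \hfill$\square$

\medskip
Both transitions are between a dense and a dilute ferromagnet. In case 1 the anomaly is driven by the spin bath, as in the first scenario of AP. In case 2 it is of the kind that NH found numerically inside the ferromagnetic phase.

\section{Summary}
\label{sec:sum}

We have proved that two-temperature systems with short-range interactions show negative latent heat in every dimension $d\ge2$. The proof rests on a contour estimate for the steady state that is valid for any real ratio of the temperatures.

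At large finite range, every nondegenerate two-phase transition of the mean-field spin-lattice gas persists, with nearly the same jumps of energy and entropies. The anomaly occurs there for both orders of the time scales, as NH found in mean-field theory. With nearest-neighbor interactions at low temperatures, the order of the time scales decides the sign. Slow spins give the latent heat $-T_S\ln2$ to leading order when $n<n_*$, whereas slow particles give the normal sign for every $n$.

For slow spins and $\epsilon<3J$, we have not determined the sign for $n_*\le n\le1$. For $\epsilon\ge3J$ only the point $n=1$ remains. We have not estimated how low the temperatures or how large the range must be, and the method says nothing about continuous transitions. A further open question is how much of the effect survives when the separation of the time scales is finite.

\end{document}
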